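# Spontaneous layering and decay of correlations in the hard-plate lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice gas of 2×2×1 hard plates on the cubic lattice, with all three orientations present and no interaction other than exclusion. We prove that it has a layered phase when one plate fugacity is dominant and the other two are equal and nonzero. The result holds at all sufficiently high densities, including full packing. The layering direction is chosen spontaneously, and the two equivalent types of plate acquire very different densities. Over a wide range of vacancy fugacities, we also prove that all correlations in this phase decay exponentially, including those within a slab. The restricted mobility of vacancies therefore does not in general protect power-law order in the slabs, as had been proposed on the basis of simulations. The proof does not reach the point where all three fugacities are equal.

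## I. INTRODUCTION

Hard-core lattice gases are the simplest systems in which order is produced by entropy alone. Rigorous results are available for few particle shapes. Dimers have no transition at any finite fugacity [1, 2]. Particles whose close packings cannot slide crystallize at high fugacity [3]. Sliding makes the problem much harder, and columnar order for 2×2 squares on the square lattice was proved only recently, by Hadas and Peled [4].

Less is known about plates in three dimensions. Very anisotropic plates with finitely many orientations in the continuum have a nematic phase [5]. For 2×2×1 lattice plates with a side-to-side attraction, Heilmann and Lieb proved orientational order at low temperature [6], and He recently showed that this phase is columnar [7]. The attraction is essential in these two works, since it prevents sliding within a plane.

For purely hard 2×2×1 plates, the evidence for order has been numerical. Mandal, Rakala, Damle, Dhar and Rajesh [8] simulated the gas with equal fugacities. With increasing density they found a disordered, a layered and a sublattice-ordered phase, the last in agreement with earlier work at full packing [9]. They reported power-law columnar order within the slabs of the layered phase, despite the presence of vacancies, and attributed it to the fact that vacancies move only in pairs. A companion study [10] treated unequal fugacities at full packing, and reported columnar order when one fugacity is dominant.

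Here we consider plate fugacities $0<s_x=s_y\ll s_z$, with or without vacancies. We prove that the system splits into slabs of thickness two, stacked along either $x$ or $y$. As in the simulations of Ref. [8], plates whose normal points along the chosen direction are suppressed. To our knowledge, this is the first proof of an ordered phase of the purely hard 2×2×1 gas with all three orientations. We then show that, unless the vacancy fugacity is very small compared with a power of $s_x/s_z$, this phase has a finite correlation length in every direction.

Our treatment of a single plane follows the strategy of Ref. [4], from which we take the ideas of sticks (here called seams) and divided rectangles. We replace the enumeration of defect clusters used there by a sequential count, which also handles plates that join different planes. The locking of different planes, obtained for attracting plates by a repair map in Ref. [7], is derived here from reflection positivity. The decay of correlations is proved by disagreement percolation [2, 11], as in Refs. [4, 7].

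## II. MODEL AND METHOD

### A. Model

A plate occupies the four sites of an elementary plaquette, and no site belongs to two plates. Plates with normal along $x,y,z$ have fugacities $s_x,s_y,s_z$, and vacancies have fugacity $s_0$. We take $s_x=s_y>0$ and set

$$a=s_x/s_z,\qquad v=s_0/s_z^{1/4},\qquad \varepsilon=\max(a,v^2).$$

We call $z$ plates *flat*, and $x$ and $y$ plates *upright*. A *defect* is an upright plate, of weight $a$, or a vacancy, of weight $v$. The weight of a configuration is the product of the weights of its defects. Full packing is the case $v=0$. The *head* of a plate is its site with the smallest coordinates.

Let $Z$ be the partition function on the periodic $L\times L\times L$ lattice, with $L$ a power of two. A *limit state* $\mu$ is a subsequential limit of the corresponding measures. It is invariant under translations and under $x\leftrightarrow y$. It is also a Gibbs state: given the plates not contained in a finite set, the fillings of the rest of that set have probabilities proportional to their weights.

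Throughout, $c$ and $C$ denote positive constants independent of $a$, $v$ and $L$, and $\varepsilon$ is assumed sufficiently small.

### B. Observables and main result

A *layering* $\sigma$ is one of the four pairs $(x,p)$, $(y,p)$ with $p\in\{0,1\}$. The *rungs* of the layering $(y,p)$ are the pairs of sites $\{(x,y,z),(x,y+1,z)\}$ with $y\equiv p \pmod 2$. The rungs with a given $y$ form a *slab*. The layerings $(x,p)$ are defined in the same way.

A rung is *intact* if its sites are both vacant or lie in the same plate, and *broken* otherwise. If all rungs of $(y,p)$ are intact, there are no $y$ plates and no plate straddles two slabs.

**Theorem.** *There is $\varepsilon_0>0$ such that, for $a>0$, $v\ge0$ and $\varepsilon\le\varepsilon_0$, every limit state is an equal mixture of four mutually singular Gibbs states $\mu_\sigma$, one for each layering. These states are related by lattice symmetries. For $\sigma=(y,p)$ the following hold.*

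*(i) The state $\mu_\sigma$ is invariant under unit translations along $x$ and $z$, and under translation by two along $y$. Each rung of $\sigma$ is broken with probability at most $C\varepsilon^2\ln^8(1/\varepsilon)$.*

*(ii) Each $x$ plate contained in a slab is present with probability between $ca$ and $a$. Every other upright plate is present with probability at most $Ca\varepsilon\ln^4(1/\varepsilon)$.*

*(iii) If $v\ge a^{3/5}$, then $\mu_\sigma$ is extremal and independent of the subsequence. If $f$ and $g$ are bounded by one and depend on finite sets of sites $S$ and $S'$ at distance $r$, then*

$$|\mu_\sigma(fg)-\mu_\sigma(f)\mu_\sigma(g)|\le C|S|\,e^{-c\varepsilon^2r}.\tag{1}$$

The layering order parameter $\ell_y$ of Ref. [8] is the density of heads weighted by $(-1)^y$. In $\mu_{(y,p)}$ the vacancy density is $O(\varepsilon)$, and the mean of $\ell_y$ is $(-1)^p[\tfrac14-O(\varepsilon)]$, close to saturation. Both statements follow from (i) and Eq. (3) below, which also holds for $\mu_\sigma$.

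### C. Reflection positivity

The *state* of a site records whether it is vacant and, if not, which plate covers it. Consider a reflection in a plane that bisects bonds. Every plate cut by this plane is its own mirror image. Given the cut plates, the two halves of the torus are independent and have mirror-image distributions. The measure is therefore reflection positive, and so is every limit state.

We may thus use the chessboard estimate [12]. Tile the torus by a grid of equal boxes of volume $V$, with an even number of boxes in each direction. If the events $E_i$ depend on the states in distinct boxes, then

$$P\Big(\bigcap_iE_i\Big)\le\prod_iP(E_i^*)^{V/L^3},\tag{2}$$

where $E_i^*$ is the event that the reflected copy of $E_i$ occurs in every box.

Take the boxes to be single sites. Reflecting one state throughout the torus produces one configuration. Its weight is $v^{L^3}$ for a vacancy and $a^{L^3/4}$ for an upright plate. Since $Z\ge1$, any prescribed set of $j$ upright plates and $k$ vacancies satisfies

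$$\mu(\text{all are present})\le a^jv^k.\tag{3}$$

We call a family of events *$\delta$-sparse* if any $n$ of them occur together with probability at most $\delta^n$. Two elementary facts will be used. If a family splits into $k$ subfamilies that are each $\delta$-sparse, it is $\delta^{1/k}$-sparse. If $(E_i)$ and $(E_i')$ are $\delta$-sparse, then $(E_i\cup E_i')$ is $2\sqrt\delta$-sparse.

## III. ORDER WITHIN A PLANE

### A. Seams

From now on a *plane* is a set $z=\text{const}$, with rows along $x$ and columns along $y$. A *hole* is a site not covered by a flat plate. For any other site, let $\alpha$ be the parity of the $x$ coordinate of the head of its plate. Along a row, $\alpha$ is constant between holes.

An *$x$ seam* of length $n$ is an $n\times2$ rectangle without holes, in rows $y-1$ and $y$, such that $\alpha$ differs in the two rows. No plate crosses its midline. Its *type* is the layering $(y,p)$, where $p$ is the parity of its upper row. We define $y$ seams and their types by exchanging $x$ and $y$. Since $\alpha$ is constant on a $y$ seam, perpendicular seams cannot cross, that is, they cannot share a 2×2 square.

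Let $N$ be a large power of two and $\eta$ a small number, both fixed below. Choose powers of two $M$ and $h$ with

$$\eta\le M\varepsilon<2\eta,\qquad \ln^2(1/\varepsilon)\le h<2\ln^2(1/\varepsilon),$$

and put $W=M/2$.

A seam *spans* a rectangle if it runs inside it from one side to the opposite side. An $x$ seam *divides* an $A\times B$ rectangle if it spans it and leaves at least $B/N$ rows on either side. The definition for $y$ seams uses $A/N$ columns.

### B. Cost of an undivided rectangle

The weight $v$ of a vacancy can be much larger than the entropy per site, which is of order $\varepsilon$. We first show that isolated vacancies nevertheless contribute no bulk free energy. Call a vacancy *lone* if its four neighbours in the plane are covered by flat plates.

**Lemma 1.** *Remove any set of sites from a periodic $L\times L$ plane. Sum over all coverings of the remaining sites by flat plates and lone vacancies, giving each vacancy weight $1/4$. The sum is at most $e^{CL}$.*

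*Proof.* Fix the plates that meet the lines $x=0$ and $y=0$, and the vacancies within distance two of these lines. There are at most $e^{CL}$ choices. Reveal the rest of the covering one diagonal $x+y=k$ at a time. A site of the current diagonal is *open* if it is not yet accounted for. It must then be a vacancy or the head of a flat plate. Split the open sites into maximal runs along the diagonal.

Suppose that an open site $(x,y)$ is vacant. The plates covering $(x+1,y)$ and $(x,y+1)$ are distinct, and cannot both cover $(x+1,y+1)$. Hence $(x+1,y-1)$ or $(x-1,y+1)$ is a head, and is open. A run of length one must therefore be a head, and has weight one.

Two consecutive sites of a run cannot both be heads, since the plates would overlap. Their choices have total weight at most $2\cdot\frac14+\frac1{16}=\frac9{16}$. A run of length at least two consists of such pairs and at most one further site, which contributes at most $\frac54$. Its total weight is less than one. Every diagonal thus contributes a factor of at most one, whatever was revealed earlier. ∎

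**Lemma 2.** *The constants $N$ and $\eta$ can be chosen so that the following holds. Let $A$ and $B$ be powers of two between $h$ and $W$, and tile all planes by the same grid of $A\times B$ rectangles. Under $\mu$, the events that these rectangles are undivided are $e^{-\varepsilon AB/20}$-sparse.*

*Proof.* We first bound $Z$ from below. Split the torus into $2\times2\times L$ tubes along $x$. If $\varepsilon=a$, fill each tube with $x$ plates and stacked pairs of flat plates. If $\varepsilon=v^2$, fill each of its two planes with flat plates and pairs of vacancies. In both cases, a tube contributes at least the partition function of a chain of dimers of weight one and monomers of weight $\varepsilon$. This is at least $\frac12\exp[L\sinh^{-1}(\varepsilon/2)]$. Hence

$$\ln Z\ge\varepsilon L^3/9-CL^2.\tag{4}$$

Next we bound the weight $Z^*$ of configurations in which no rectangle is divided. In this proof $C$ does not depend on $N$ or $\eta$.

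By a fixed rule, choose in each plane a maximal family of disjoint pairs of adjacent vacancies. A *bar* is such a pair or an upright plate, and has weight at most $\varepsilon$. The unpaired vacancies are *singles*. Each single is lone or adjacent to a bar.

A bar meets its lowest plane in two sites. If these are $(x,y)$ and $(x,y+1)$, its *corridor* is

$$\big([x-M,x+M]\times\{y-1,y\}\big)\setminus\{(x,y)\}$$

in that plane. The other orientation is treated symmetrically.

Suppose that the corridor has no hole. Then $\alpha$ is constant in row $y-1$, but takes different values in row $y$ on the two sides of the bar. One side therefore carries a seam of length $M\ge2A$. This seam divides a rectangle, unless its rows lie too close to a line of the grid. In that case we call the bar *marginal*. At most a fraction $3/N$ of the possible bars are marginal.

Consequently, in a configuration counted by $Z^*$, every bar is marginal, or has a single in its corridor, or has a site of another bar in its corridor.

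Cut every row and column into segments of $M$ sites. Let $Y$ be the set of segments containing a single, and $X$ the set of bars. The number $n$ of singles is at least $|Y|/2$, so

$$v^n\le(4v)^{|Y|/2}\,4^{-n}.$$

Given $X$, there are at most $2^{12|X|}$ choices for the singles adjacent to bars. Lemma 1 bounds the sum over the other singles and the flat plates. Therefore

$$Z^*\le e^{CL^2}\sum_Y(4v)^{|Y|/2}\sum_X(C\varepsilon)^{|X|},\tag{5}$$

where $X$ runs over the sets of bars that can occur with $Y$.

Say that two bars are *linked* if one meets the corridor of the other. A bar can be linked to at most $CM$ possible bars. The bars of $X$ that have a link within $X$ can be partitioned into stars with at least two members each, as can the vertices of any finite graph without isolated vertices. The stars with a given centre have total weight at most

$$C\varepsilon\big[(1+C\varepsilon)^{CM}-1\big]\le CM\varepsilon^2.$$

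These bars thus contribute at most $\exp(CM\varepsilon^2L^3)$.

Every other bar is marginal, or its corridor meets a segment of $Y$ parallel to the corridor. There are at most $CL^3/N+CM|Y|$ such possible bars. They contribute at most $\exp(C\varepsilon L^3/N)\,C^{|Y|}$. The remaining sum over $Y$ is at most $(1+C\sqrt v)^{2L^3/M}$. Since $\sqrt v\le\varepsilon^{1/4}$, we obtain

$$\ln Z^*\le C\varepsilon L^3\big(N^{-1}+\eta+\varepsilon^{1/4}/\eta\big)+CL^2.\tag{6}$$

Choose $N$, $\eta$ and then $\varepsilon_0$ so that the first term is at most $\varepsilon L^3/20$. As $\frac19-\frac1{20}>\frac1{20}$, the lemma follows from Eqs. (2), (4) and (6). ∎

### C. Good blocks

A *block* is a $W\times W$ square in a plane. Its *strips* are the $W\times h$ and $h\times W$ rectangles inside it whose offsets from its corner are multiples of $h/N$. A block is *good* if it satisfies both of the following conditions, and *bad* otherwise.

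- **(G1)** The block and all its strips are divided.
- **(G2)** It contains no two parallel seams of length $W/2$ and different types that run side by side within distance $2h$.

Suppose that a good block is divided by an $x$ seam. This seam spans some $W\times h$ strip. Since seams cannot cross, that strip must be divided by an $x$ seam. A seam dividing a strip also spans the neighbouring strips. By induction, all $W\times h$ strips are divided by $x$ seams.

Thus any $2h$ consecutive rows of the block contain a spanning seam. By (G2), all spanning seams have the same type, which we call the type of the block. The case of a $y$ seam is symmetric. Two good blocks that overlap in a square of side $W/2$ have the same type, since otherwise their seams would cross or violate (G2).

We now use the blocks with corners in $(W/2)\mathbb Z^2$. In each plane they are indexed by a square lattice.

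**Lemma 3.** *The events that these blocks are bad are $\delta$-sparse, with $\delta=e^{-ch}$.*

*Proof.* The blocks and their strips belong to $4+4N$ grids. For $n$ disjoint blocks violating (G1), there are at most $W^n$ ways to select an undivided rectangle in each. At least $n/(4+4N)$ of the selected rectangles belong to one grid. By Lemma 2, the probability is at most

$$\Big[W\exp\Big(-\frac{\varepsilon Wh}{20(4+4N)}\Big)\Big]^n\le e^{-chn}.$$

Suppose that two $x$ seams violate (G2). Each of their $W/2$ columns has an odd number of sites between the two midlines. Flat plates and $x$ plates meet a column in pairs of sites. Each of these columns therefore contains a vacancy or part of a $y$ plate. Alternate columns give $W/4$ distinct defects. The total weight of all such sets of defects is at most $CW^2[Ch(a+v)]^{W/4}\le e^{-h}$.

For well-separated blocks these sets are disjoint, and Eq. (3) applies. The two facts about sparse families complete the proof. ∎

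Note that $\delta$ tends to zero faster than any power of $\varepsilon$. Call a maximal set of bad blocks in a plane, connected through nearest or diagonal neighbours, a *bad cluster*. There are at most $C^k$ possible clusters of size $k$ through a given block.

The planar Peierls argument now shows that each plane $z$ almost surely has a unique infinite nearest-neighbour component of good blocks. Every block outside it belongs to, or is surrounded by, a bad cluster. A given block is outside it with probability at most $C\delta$. Let $\sigma_z$ be the common type of the blocks in this component.

The variable $\sigma_z$ is unaffected by changing finitely many plates. It transforms as a layering under $x\leftrightarrow y$ and under translations. For a unit translation within the plane, this follows by applying the Peierls argument to the events that a block or its translate is bad.

### D. Broken rungs

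We shall need our bounds for conditioned measures. Let $F$ be an event of positive probability that is invariant under the translations $(W/2)\mathbb Z^2\times\{0\}$, and let $\nu=\mu(\cdot\mid F)$.

*Equation (3) and Lemma 3 hold for $\nu$ with the same constants.* Indeed, let $E$ be a local event such that any $k$ widely separated translates of it have joint $\mu$-probability at most $q^k$. Let $f$ be the average of the indicators of its translates over a large square of the above lattice. Then

$$\nu(E)^k=\nu(f)^k\le\nu(f^k)\le\frac{q^k+o(1)}{\mu(F)}.$$

Letting first the square and then $k$ grow gives $\nu(E)\le q$.

Assign to each site $u$ the block whose central square of side $W/2$ contains it. Call $u$ *crowded* if the union of the $3\times(6h+1)$ and $(6h+1)\times3$ rectangles centred at $u$ in its plane contains at least four holes.

**Lemma 4.** *If the block of $u$ is good and has type $\sigma$, and the rung of $\sigma$ through $u$ is broken, then $u$ is crowded.*

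*Proof.* Let $\sigma=(y,p)$. There are spanning seams of type $\sigma$ in the $2h$ rows below the rung and in the $2h$ rows above it. Consider the parts of the column of $u$ and of its two neighbouring columns between the two midlines. Each part is a union of rungs and contains an even number of holes. If the middle part has no hole, all its rungs are intact.

Otherwise, if $u$ is not crowded, the middle part has two holes and the outer parts have none. Every flat plate meeting an outer part is then a union of rungs. So is every flat plate meeting the middle part, because it also meets an outer part. The two holes therefore form a rung. Neither belongs to a $y$ plate, which would produce a hole in an outer part. They are two vacancies or lie in one $x$ plate, and again all rungs are intact. ∎

An upright plate produces two holes in a plane and has weight at most $\varepsilon$. A vacancy has weight at most $\sqrt\varepsilon$. The defects covering four given holes of a plane thus have weight at most $\varepsilon^2$. By Eq. (3), a site is crowded with probability at most $Ch^4\varepsilon^2$. Hence, for $u$ in plane $z$,

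$$\nu(\text{the rung of }\sigma_z\text{ through }u\text{ is broken})\le Ch^4\varepsilon^2.\tag{7}$$

For an upright plate $\pi$ meeting plane $z$, we have the sharper bound

$$\nu(\pi\text{ is present and does not meet plane }z\text{ in a rung of }\sigma_z)\le Ca\varepsilon h^2,\tag{8}$$

provided that $F$ is also unaffected by finite changes, so that $\nu$ is a Gibbs state.

To prove this, let $u$ be a site of $\pi$ in that plane. Its rung is broken. If $u$ is crowded, there are two further holes near it, and Eq. (3) gives $Ca\varepsilon h^2$. Otherwise the block of $u$ is outside the infinite good component. If $\varepsilon=a$, this has probability at most $C\delta\le a\varepsilon$. If $\varepsilon=v^2$, replace $\pi$ by four vacancies. This leaves all seams unchanged, so the joint probability is at most $(a/v^4)\,C\delta\le a\varepsilon$.

## IV. TRANSITION TO THE LAYERED PHASE

It remains to show that all planes choose the same layering. The difficulty is that the coupling $a$ may be arbitrarily small compared with $v$.

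Let $D$ be the number per unit area of plates joining planes 0 and 1. It exists almost surely by the ergodic theorem.

**Lemma 5.** *Almost surely, $D>10^{-7}a$.*

*Proof.* Suppose that $F=\{D\le10^{-7}a\}$ has positive probability. Then $\nu=\mu(\cdot\mid F)$ is a Gibbs state, invariant under all translations along $x$ and $y$. The event $F$ depends only on plates cut by the mirror between planes 0 and 1. Let $E$ be an event in plane 1 and $\bar E$ its mirror image. Reflection positivity and the Cauchy–Schwarz inequality give

$$\nu(E\cap\bar E)\ge\nu(E)^2.\tag{9}$$

Let $n$ be the largest even integer not exceeding $1/(30\varepsilon)$. For each layering, fix $n+1$ consecutive rungs of one slab in plane 1. A given rung is vacant or contained in an upright plate with probability at most $3\varepsilon$. By Eq. (7), with probability at least

$$1-12(n+1)\varepsilon-C(n+1)h^4\varepsilon^2\ge\tfrac12,$$

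each of the $n+1$ rungs belonging to $\sigma_1$ is contained in a flat plate. In that case, either the first $n$ or the last $n$ of them are exactly tiled by flat plates.

One of eight fixed rectangles is therefore exactly tiled with probability at least $1/16$. Say it runs along $x$. Together with its mirror image it forms a $2\times2\times n$ tube. By Eq. (9), this tube is exactly filled by flat plates with probability at least $1/256$. That filling has weight one.

Compare it with fillings in which an $x$ plate $\pi$ occupies the first cross section of the tube.

- If $\varepsilon=a$, put a second $x$ plate in any even cross section. Complete the filling with flat plates. The total weight is $a(n\varepsilon/2)$.
- If $\varepsilon=v^2$, put one vacant rung at any even position in each of the two planes. Complete the filling with flat plates. The total weight is $a(n\varepsilon/2)^2$.

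Since $n\varepsilon/2\ge10^{-2}$, the Gibbs property gives $\nu(\pi\text{ is present})\ge10^{-4}a/256$. By translation invariance, the mean of $D$ under $\nu$ exceeds $10^{-7}a$. This contradicts the definition of $F$. ∎

Now suppose that $F=\{\sigma_0\ne\sigma_1\}$ has positive probability. On this event, no plate can meet plane 0 in a rung of $\sigma_0$ and plane 1 in a rung of $\sigma_1$. By Eq. (8), the mean of $D$ given $F$ is at most $Ca\varepsilon h^2$. For small $\varepsilon$ this contradicts Lemma 5.

Hence all $\sigma_z$ are almost surely equal. By symmetry their common value is uniformly distributed. Let $\mu_\sigma$ be $\mu$ conditioned on this value being $\sigma$. These are mutually singular Gibbs states with the stated symmetries. Equation (7) gives part (i) of the theorem. Equations (3) and (8), together with Lemma 5, give part (ii).

At low activity, that is for large $v$, the Gibbs state is unique [11] and has all the symmetries of the model. For every fixed ratio $0<a\le\varepsilon_0$, increasing the density therefore takes the gas from a disordered phase to one with spontaneous layering.

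## V. CORRELATIONS IN THE LAYERED PHASE

Fix $\sigma=(y,p)$. Where the rungs of a slab are intact, they are the vertices of a monomer-dimer model on the square lattice. Flat plates are dimers along $x$, of weight one. The $x$ plates are dimers along $z$, of weight $a$. Vacant rungs are monomers of weight $m=v^2$.

In Secs. V A and V B we assume $v\ge a^{3/5}$, which implies $\varepsilon^{6/5}\le m\le\varepsilon$.

### A. Alternating paths in a slab

Give an edge $e$ the length $|e|=1$ if it is along $x$, and $|e|=\varepsilon^{-1/2}$ if it is along $z$. Its dimer weight satisfies $w_e\le|e|^{-2}$. For a path $\gamma$, let $|\gamma|$ be its total length and $w(\gamma)$ the product of its edge weights.

**Lemma 6.** *Take independent monomer-dimer configurations on two induced subgraphs of a rectangle with $V$ vertices. Consider self-avoiding paths whose edges belong alternately to the two configurations. The probability that one has length at least $h/m$ is at most $CVm^{-2}e^{-h/9}$.*

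The proof is a Combes–Thomas estimate on the tree of self-avoiding paths. Decay on the scale $1/m$ is well known [13], but we need this anisotropic form.

*Proof.* Let $\Xi(G)$ be the monomer-dimer partition function of a subgraph $G$. Consider self-avoiding paths $\gamma$ in $G$ starting at a fixed vertex $o$. Let $\gamma^-$ be $\gamma$ without its last vertex, and put

$$P(\gamma)=w(\gamma)\frac{\Xi(G\setminus\gamma)^2}{\Xi(G)^2},\qquad J(\gamma)=w(\gamma)\frac{\Xi(G\setminus\gamma^-)\,\Xi(G\setminus\gamma)}{\Xi(G)^2}.$$

Write $\gamma'$ for an extension of $\gamma$ by one edge $e$. Expanding $\Xi(G\setminus\gamma^-)$ at the last vertex of $\gamma$ gives

$$J(\gamma)=mP(\gamma)+\sum_{\gamma'}J(\gamma').\tag{10}$$

Moreover $J(o)\le1/m$, and

$$J(\gamma')=\sqrt{w_eP(\gamma)P(\gamma')}\le\frac{P(\gamma)+P(\gamma')}{2|e|}.$$

Let $\phi(\gamma)=e^{m|\gamma|/9}$. Then $\phi(\gamma')\le2\phi(\gamma)$ and $\phi(\gamma')-\phi(\gamma)\le m|e|\phi(\gamma')/9$. Multiply Eq. (10) by $\phi(\gamma)$ and sum. Each path has at most four extensions, so

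$$m\sum\phi P=J(o)+\sum_{\gamma'}[\phi(\gamma')-\phi(\gamma)]J(\gamma')\le\frac1m+\frac m{18}(8+1)\sum\phi P.$$

Therefore

$$\sum_\gamma e^{m|\gamma|/9}P(\gamma)\le2/m^2.\tag{11}$$

Now prescribe a long alternating path $\gamma$. Let $\gamma_i$ be its subpath from the first to the last edge of configuration $i$, which lives on the graph $G_i$. The probability of this path is

$$w(\gamma)\prod_{i=1,2}\frac{\Xi(G_i\setminus\gamma_i)}{\Xi(G_i)}\le\sqrt{P_1(\gamma_1)P_2(\gamma_2)}\le\frac{P_1(\gamma_1)+P_2(\gamma_2)}2.$$

Each $\gamma_i$ lacks at most the two end edges of $\gamma$. It therefore arises from a bounded number of paths, and $|\gamma_i|\ge|\gamma|-2\varepsilon^{-1/2}$. Summing with Eq. (11) over the starting vertices proves the lemma. ∎

### B. Exponential decay

Let $\omega$ and $\omega'$ be independent samples from two limit states, possibly the same. A *disagreement path* is a sequence of distinct plates, each belonging to exactly one sample, in which consecutive plates overlap.

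Partition the lattice into boxes with sides $\lceil h/m\rceil$, $h$ and $\lceil h\sqrt\varepsilon/m\rceil$ along $x$, $y$ and $z$, without cutting any rung of $\sigma$. Let $U^+$ be the union of a box $U$ and its 26 neighbours. A *sheet* of $U^+$ is its intersection with a slab. Call $U$ *active* if either of the following holds.

- **(A1)** $U^+$ contains a crowded site in one of the samples.
- **(A2)** Some sheet of $U^+$ has all its rungs intact in both samples, and contains an alternating path of length at least $h/m$.

The sets of defects that can witness (A1) have total weight at most

$$C|U|h^4\varepsilon^2\le Ch^7\varepsilon^{5/2}m^{-2}\le Ch^7\varepsilon^{1/10}.$$

For well-separated boxes these sets are disjoint, so Eq. (3) applies to them jointly.

For (A2), condition on all plates not contained in a given sheet, and on its rungs being intact. Inside the sheet we then have two independent monomer-dimer models. By Lemma 6, the conditional probability of (A2), given the states outside $U^+$, is at most $\varepsilon^{-C}e^{-h/9}$. It follows that the events that boxes are active are $\delta_1$-sparse, with $\delta_1\to0$ as $\varepsilon\to0$.

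Now call a block bad if it is bad in either sample. These events are $\delta_2$-sparse with $\delta_2=2\sqrt\delta$. Put $R=\varepsilon^{-2}$, which is much larger than the diameter of a box or a block. An *obstacle* is one of the following:

- an active box, which has size one and is its own *region*;
- a bad cluster of size $k$, whose region consists of all boxes within distance $Rk$ of it.

Suppose that both samples have layering $\sigma$, and that a disagreement path meets $U$ and is not contained in $U^+$. We claim that $U$ belongs to the region of an obstacle.

If a rung of $U^+$ is broken, Lemma 4 shows that $U^+$ contains a crowded site, or a site whose block belongs to or is surrounded by a bad cluster. The claim follows in both cases. If all rungs are intact, every plate meeting $U^+$ is a dimer in a slab. The path then stays in one sheet until it leaves $U^+$. It contains an alternating path of length at least $h/m$, so (A2) holds.

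A disagreement path from a given site to distance $r\ge CR$ therefore yields a chain of distinct obstacles. The first region contains that site, consecutive regions touch, and the total size $s$ is at least $r/(CR)$. By the Cauchy–Schwarz inequality, the probability of a prescribed chain is at most a product of factors $\sqrt{\delta_1}$ for each box and $\sqrt{\delta_2}$ for each block.

At most $(CRk)^3C^k$ possible clusters of size $k$ have a given box in their region. At most $(CRk)^3$ boxes touch such a region. Thus, when we sum the probabilities of chains with the extra weight $2^s$, each obstacle contributes at most

$$54\sqrt{\delta_1}+\sum_{k\ge1}(CRk)^6\big(C\sqrt{\delta_2}\big)^k\le\tfrac12.$$

The weighted sum is bounded. Conditioning both samples on the layering $\sigma$ costs a factor of 16. Under this conditioning,

$$P(\text{a disagreement path joins a given site to distance }r)\le Ce^{-c\varepsilon^2r}.\tag{12}$$

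Two Gibbs states coincide if their independent samples almost surely have no infinite disagreement path [11]. Hence $\mu_\sigma$ does not depend on the limit state. Applying the same result to $\mu_\sigma$ conditioned on tail events shows that it is extremal.

Finally, the covariance in Eq. (1) is the mean of $[f(\omega)-f(\omega')]\,g(\omega)$. Exchange the two samples on all connected components of disagreeing plates that meet $S$. These components are finite, so the exchange preserves the joint distribution. It reverses the sign of the expression unless one of the components meets $S'$. Equation (12) now gives Eq. (1), and completes the proof of the theorem. ∎

### C. Full packing

Vacancies are necessary for part (iii). For any fugacities, no fully packed state that is invariant under unit translations $T_1,T_2$ along two axes can have exponentially decaying correlations. The following short argument adapts the one of Aizenman, Goldstein and Lebowitz [14].

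Intersect the plates with a lattice plane parallel to both axes, and split each resulting square into two dimers along the first axis. This gives a dimer covering. Its edge occupations satisfy

$$(1+T_1)n_1+(1+T_2)n_2=1,$$

so $\langle n_1\rangle+\langle n_2\rangle=\frac12$.

If correlations decay exponentially, the structure factors $S_1,S_2$ of $n_1,n_2$ are smooth and nonnegative. They obey $|1+e^{ik_1}|^2S_1=|1+e^{ik_2}|^2S_2$. Thus $S_1$ vanishes on $k_2=\pi$, and $S_1\le\text{const}\cdot|1+e^{ik_2}|^2$. There is then a real square-integrable random variable $\psi$ with

$$n_1-\langle n_1\rangle=(1+T_2)\psi,\qquad n_2-\langle n_2\rangle=-(1+T_1)\psi.$$

The second identity follows from the first because mixing makes $1+T_2$ injective.

Since $n_1$ is an integer, $e^{2\pi i\psi}$ is invariant under $T_2^2$, and hence constant. Its square equals both $e^{-2\pi i\langle n_1\rangle}$ and $e^{2\pi i\langle n_2\rangle}$. This contradicts $\langle n_1\rangle+\langle n_2\rangle=\frac12$.

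## VI. SUMMARY AND DISCUSSION

We have proved that excluded volume alone produces spontaneous layering in the 2×2×1 hard-plate lattice gas. The result holds for $0<s_x=s_y\ll s_z$ at all sufficiently high densities. For $v\ge a^{3/5}$, the four layered states are pure phases with a finite correlation length. They then have no columnar or sublattice order, and no power-law order within the slabs.

This bears on the mechanism proposed in Ref. [8], where mobile pairs of vacancies are regarded as dipoles within a slab. A pair whose axis is along the layering direction occupies a single rung. It is therefore a monomer of the slab, and Sec. V shows that these monomers cut off the correlations.

The perimeter law for the vacancy charge, cited in Ref. [8] as evidence of binding, does not distinguish the two situations. Every plate covers equally many even and odd sites of any lattice plane. The staggered vacancy charge of a planar region is thus determined by the plates cut by its boundary. By Eq. (1), its variance grows at most like the perimeter in our exponentially decaying phase as well. This suggests, but does not prove, that the power laws observed at equal fugacities are a finite-size crossover.

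At full packing, the theorem refines the phase diagram of Ref. [10]. Close to the corner where $s_z$ dominates, the symmetry between $x$ and $y$ is spontaneously broken, and the line $s_x=s_y$ is a line of phase coexistence. Any columnar order there must be superposed on this layering.

Several questions remain open. We have not estimated $\varepsilon_0$, and the proof gives only a very small value. For $v<a^{3/5}$ we prove layering but do not determine the order within the slabs. Section V C shows that at $v=0$ the state $\mu_\sigma$ cannot have exponentially decaying correlations, so a second transition is possible. At equal fugacities there is no small parameter, and the existence of the layered and sublattice phases still rests on simulations.
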